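\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{X_0^{\mathfrak d}(\mathfrak n)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Automorphisms of Drinfeld--Stuhler curves]{On the automorphisms of the Drinfeld--Stuhler modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G18, 11G09, 14H37}
\keywords{$\mathcal D$-elliptic sheaves, Mumford curves, Hecke correspondences}

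\begin{abstract}
The Drinfeld--Stuhler curves $X_0^{\mathfrak d}(\mathfrak n)$ are the analogues over $\mathbb F_q(T)$ of the compact Shimura curves. We prove that all automorphisms of such a curve are modular as soon as the genus is at least $2$. There is no restriction on $q$, on the discriminant or on the level. For squarefree level the automorphism group is therefore the Atkin--Lehner group. This is the function field counterpart of a conjecture of Kontogeorgis and Rotger, and it holds with no exceptions. We also show that no Atkin--Lehner quotient of $X_0^{\mathfrak d}(\mathfrak n)$ has an exceptional automorphism when $\deg(\mathfrak{dn})\ge 44$.
\end{abstract}

\maketitle

\section*{Introduction}

A curve uniformized by an arithmetic group has some evident automorphisms, namely those given by the normalizer of the group. One expects that it rarely has any others. We confirm this expectation for the quaternionic modular curves over a rational function field.

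Let $q$ be a prime power, $A=\F_q[T]$ and $F=\F_q(T)$. Let $F_\infty=\F_q((1/T))$, let $\mathbb C_\infty$ be the completion of an algebraic closure of $F_\infty$, and let $\Omega=\mathbb P^1(\mathbb C_\infty)\setminus\mathbb P^1(F_\infty)$ be the Drinfeld half plane. By a prime we mean a monic irreducible element of $A$. Let $\dd\ne1$ be a product of an even number of distinct primes, and let $D$ be the quaternion algebra over $F$ ramified exactly at them. For a monic $\nn\in A$ coprime to $\dd$, let $\OO\subset D$ be an Eichler $A$-order of level $\nn$. The group $\Gamma=\OO^\times/\F_q^\times$ is discrete and cocompact in $\PGL_2(F_\infty)$. The quotient $\Gamma\backslash\Omega$ is the analytic space of a smooth projective curve $\XX$ over $F$, which is a coarse moduli space of $\mathcal D$-elliptic sheaves (\cite{LRS}, \cite{BS}). It is called a \textit{Drinfeld--Stuhler curve}.

Automorphisms are always taken over $\mathbb C_\infty$. An automorphism of $\Gamma\backslash\Omega$ is \textit{modular} if it comes from an element of $\PGL_2(\mathbb C_\infty)$ normalizing $\Gamma$, and \textit{exceptional} otherwise. The normalizer of $\OO$ in $D^\times$ gives the Atkin--Lehner group $W\cong(\mathbb Z/2\mathbb Z)^\omega$ of modular automorphisms, where $\omega$ is the number of primes dividing $\dd\nn$. For a subgroup $U\subset W$ we have $\XX/U=\Gamma_U\backslash\Omega$, with $\Gamma_U/\Gamma=U$, and we use the same terminology with $\Gamma_U$ in place of $\Gamma$.

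Over $\mathbb Q$, the automorphisms of $X_0(N)$ were studied in \cite{KM}, and those of Cartan modular curves in \cite{Dose} and \cite{DLM}. The case of Shimura curves was taken up in \cite{Rotger}. Kontogeorgis and Rotger \cite{KR} conjectured that only finitely many Shimura curves $X_0^D(N)$, with $N$ squarefree, have automorphisms outside the Atkin--Lehner group; see \cite{MPSS} for recent evidence. Over $F$, the closest work is that of Papikian \cite{PapHyp}. He considered the curves with $\nn=1$ and their involutions, and for odd $q$ he found all the hyperelliptic ones.

If $\Gamma$ has no torsion, Mumford's theory shows at once that every automorphism is modular. The difficulty lies with the infinitely many curves which have elliptic points, since an automorphism has no obvious reason to respect them. We settle the question in all cases.

\begin{namedtheorem}[Theorem \ref{main}]
If $\XX$ has genus at least $2$, then all its automorphisms are modular. If moreover $q\ne2$, or $\nn$ is not divisible by the square of a linear polynomial, then $\Aut(\XX)=W$.
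\end{namedtheorem}

For the Atkin--Lehner quotients we obtain a bound which does not depend on $q$.

\begin{namedtheorem}[Theorem \ref{quot}]
If $\deg(\dd\nn)\ge44$, then for every subgroup $U\subset W$ all automorphisms of $\XX/U$ are modular.
\end{namedtheorem}

The first step is that an automorphism commutes with a Hecke operator on cohomology, up to Galois conjugation. For classical modular curves this technique is found in \cite[Lemma 2.6]{KM} and \cite[Section 4]{Dose}, where it is used to produce functions of small degree. We combine it instead with the fact that the Hecke correspondence has negative self-intersection, so that it is the only irreducible curve in its cohomology class. The automorphism then lifts to a cover without elliptic points. An inequality of Ihara \cite{Ihara} gives the negativity outside three infinite families and eight further types of curves, which are treated in Section \ref{secSmall}.

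\section{Uniformization and modular automorphisms}

We refer to \cite{Vig} for the arithmetic of quaternion orders. Since $D$ splits at $\infty$ and $A$ is principal, the order $\OO$ has class number one. By strong approximation, for every prime $\pp$ the closure of $\OO^\times$ in $\OO_\pp^\times$ consists of the elements with reduced norm in $\F_q^\times$.

Let $L/F$ be a separable quadratic extension in which $\infty$ does not split. For a place $v$ of $F$, put $\chi_L(v)=1,-1,0$ according as $v$ is split, inert or ramified in $L$. Let $R\subset L$ be an $A$-order, of class number $h(R)$. By Eichler's theorem (\cite[II.3 and III.5]{Vig}), the number of optimal embeddings $R\to\OO$ up to conjugation by $\OO^\times$ is
\begin{equation}\label{eichler}
h(R)\prod_{\pp\mid\dd\nn}m_\pp(R),
\end{equation}
where $m_\pp(R)$ depends only on $R_\pp$ and $\OO_\pp$. We need the following values.
\begin{itemize}
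\item If $\pp\mid\dd$, then $m_\pp(R)=1-\chi_L(\pp)$ when $R$ is maximal at $\pp$, and $m_\pp(R)=0$ otherwise.
\item If $\pp\mid\nn$ and $R$ is maximal at $\pp$, then $m_\pp(R)=1+\chi_L(\pp)$, except that $m_\pp(R)=0$ when $\pp$ ramifies in $L$ and $\pp^2\mid\nn$.
\end{itemize}

A nontrivial element of finite order in $\Gamma$ is represented by a unit which generates a copy of $\F_{q^2}$ in $\OO$. Apply (\ref{eichler}) to $R=\F_{q^2}[T]$. We find that $\Gamma$ has torsion exactly when all primes dividing $\dd$ have odd degree and all primes dividing $\nn$ have even degree. We then say that the pair $(\dd,\nn)$ is \textit{elliptic}. In this case $\XX$ has $2^\omega$ elliptic points, each of order $q+1$.

Write $|\pp|=q^{\deg\pp}$ and
$$P=\prod_{\pp\mid\dd}(|\pp|-1)\prod_{\pp^e\|\nn}|\pp|^{e-1}(|\pp|+1).$$
For an elliptic pair, the genus $g$ of $\XX$ is given by
\begin{equation}\label{genus}
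g-1=\frac{P-q(q-1)2^{\omega-1}}{q^2-1},
\end{equation}
and for the other pairs $g-1=P/(q^2-1)$. For $\nn=1$ this is the formula of \cite{PapGenus}. The general case follows by applying the Riemann--Hurwitz formula to the tame cover $\XX\to X_0^\dd(1)$.

\begin{prop}\label{mumford}
Let $\Gamma'\subset\PGL_2(F_\infty)$ be discrete, cocompact and torsion free. Every automorphism of $\Gamma'\backslash\Omega$ is induced by an element of $\PGL_2(\mathbb C_\infty)$ which normalizes $\Gamma'$. The Jacobian of $\Gamma'\backslash\Omega$ is the quotient of a torus by a lattice, and in particular it is ordinary.
\end{prop}
\begin{proof}
The group $\Gamma'$ is a Schottky group with limit set $\mathbb P^1(F_\infty)$. See \cite[Section 4]{Mum} and \cite[Chapters VI and VII]{GvdP}.
\end{proof}

\begin{prop}\label{normalizer}
Suppose that $q\ne2$, or that $\nn$ is not divisible by the square of a linear polynomial. Then the group of modular automorphisms of $\XX$ is $W$.
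\end{prop}
\begin{proof}
Let $b\in\PGL_2(\mathbb C_\infty)$ normalize $\Gamma$. Conjugation by $b$ preserves the commutator subgroup of $\OO^\times$. This subgroup is not abelian, so it spans $D$ over $F$. By the Skolem--Noether theorem we may take $b\in D^\times$. Comparing reduced norms, we see that $b$ normalizes $\OO^\times$, hence also its $A$-span $\Lambda$. It is enough to show that $b$ normalizes $\OO_\pp$ for every $\pp$.

If $\pp\mid\dd$, write $\OO_\pp=R\oplus R\Pi$, with $R$ the unramified quadratic extension of $A_\pp$ and $\Pi$ a uniformizer normalizing $R$. The elements of norm one of $R$ span $R$, and some element of $R+\Pi$ has norm one. Thus $\Lambda_\pp=\OO_\pp$.

Let now $\pp\nmid\dd$ and $\pp^e\|\nn$. In terms of matrix units, $\Lambda_\pp$ contains $1$, $E_{12}$ and $\pp^eE_{21}$. This gives $\Lambda_\pp=\OO_\pp$ if $e=0$. If $|\pp|>2$, then $\Lambda_\pp$ also contains a diagonal matrix whose entries are distinct modulo $\pp$, and again $\Lambda_\pp=\OO_\pp$. The remaining case is $|\pp|=2$ and $e=1$. Here $\Lambda_\pp=A_\pp+J$, where $J$ is the radical of $\OO_\pp$. Then $J$ is also the radical of $\Lambda_\pp$, so $b$ normalizes $J$ and its left order $\OO_\pp$.
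\end{proof}

\section{The action of automorphisms on cohomology}

In this section and in the next one, $U$ is a subgroup of $W$ and $X=\XX/U$. This is a curve over $F$, and we denote its genus by $g$.

Let $x$ be a prime not dividing $\dd\nn$, and put $s=|x|$. The two degeneracy maps $X_0^\dd(\nn x)/U\to X$ have degree $s+1$. They define a map to $X\times X$, whose image is the Hecke correspondence $Z_x$. It is an irreducible curve, invariant under the exchange of the two factors.

Only countably many points of $\Omega$ are fixed by a nontrivial element of $D^\times/F^\times$. If we start from the image of any other point and apply $Z_x$ repeatedly, we obtain a regular tree of valency $s+1$. In particular both projections $Z_x\to X$ have degree $s+1$.

Fix a prime number $\ell\nmid q$, let $G_F$ be the absolute Galois group of $F$, and put $V=H^1(X_{\overline F},\overline{\mathbb Q}_\ell)$. We write $T_x$ for the endomorphism of $V$ induced by $Z_x$.

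\begin{prop}\label{lrs}
The curve $X$ has good reduction at every prime $x\nmid\dd\nn$. There is a decomposition of $G_F$-modules
$$V=\bigoplus_\pi\sigma_\pi^{\oplus n_\pi},$$
indexed by infinite dimensional automorphic representations $\pi$ of $D^\times$ which have trivial central character and are Steinberg at $\infty$. When $U$ is trivial, $n_\pi$ is the dimension of the $\widehat\OO^\times$-invariants in the finite part of $\pi$.

Each $\sigma_\pi$ is irreducible of dimension $2$, and the image of inertia at $\infty$ contains a nontrivial unipotent element. On the summand indexed by $\pi$, the operator $T_x$ acts as the Hecke eigenvalue $a_x(\pi)$, and a geometric Frobenius $\Phi$ at $x$ has trace $a_x(\pi)$ and determinant $s$ on $\sigma_\pi$.
\end{prop}
\begin{proof}
The moduli schemes with full level structure are smooth and projective by \cite[Sections 4--6]{LRS}, and their cohomology is computed in \cite[Section 14]{LRS}. The curve $X$ is a quotient of one of them by a finite group. The semisimplicity of $V$ is the theorem of Zarhin and Mori (\cite[Chapitre XII]{MB}).
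\end{proof}

In particular, we have on $V$ the Eichler--Shimura relation
\begin{equation}\label{ES}
T_x=\Phi+s\Phi^{-1}.
\end{equation}

\begin{lem}\label{twist}
Let $H\subset G_F$ be an open normal subgroup. Each $\sigma_\pi$ is irreducible as an $H$-module. If $\Hom_H(\sigma_\pi,\sigma_{\pi'})\neq0$, then this space is a line, on which $G_F$ acts by a character $\chi$ with $\sigma_{\pi'}\cong\sigma_\pi\otimes\chi$ and $\chi^2=1$.
\end{lem}
\begin{proof}
The restriction of $\sigma_\pi$ to $H$ is semisimple. Its image contains a nontrivial unipotent element, so it is not a sum of two characters. The second statement follows from Schur's lemma and from $\det\sigma_\pi=\det\sigma_{\pi'}$.
\end{proof}

\begin{prop}\label{commute}
Suppose $g\ge2$. For every $u\in\Aut(X)$ there is $v\in\Aut(X)$ such that $u^*T_x=T_xv^*$ on $V$.
\end{prop}
\begin{proof}
The automorphism scheme of $X$ is finite and \'etale over $F$. Hence $u^*$ commutes with an open normal subgroup $H$ of $G_F$. By Lemma \ref{twist}, the group $G_F$ acts on $\End_H(V)$ through characters of order at most $2$. Therefore $\Phi^2$ commutes with $u^*$, and
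$$\Phi u^*\Phi^{-1}=\Phi^{-1}u^*\Phi=v^*$$
for a Galois conjugate $v$ of $u$. We conclude by (\ref{ES}).
\end{proof}

The next statement will be needed only for some curves of small genus. For Shimura curves it is due to Rotger \cite{Rotger}; see also \cite{KR} and \cite{PapHyp}.

\begin{prop}\label{elementary}
Suppose that $\XX$ has genus at least $2$, and that $X_0^\dd(\nn')$ has genus $0$ for every proper divisor $\nn'$ of $\nn$. Suppose also that $\nn$ is squarefree, or that $q$ is even and $\nn$ is cubefree. Then $\Aut(\XX)$ is an elementary abelian $2$-group.
\end{prop}
\begin{proof}
Let $\pi$ occur in $V$, and let $\Pi$ be its Jacquet--Langlands transfer to $\mathrm{GL}_2$. By the hypothesis on the divisors of $\nn$, the finite part of the conductor of $\Pi$ is exactly $\dd\nn$. Hence $n_\pi=1$.

Suppose that $\sigma_{\pi'}\cong\sigma_\pi\otimes\chi$ as in Lemma \ref{twist}. Then $\Pi'\cong\Pi\otimes\chi$ by strong multiplicity one. Both representations are Steinberg at $\infty$, so $\chi_\infty=1$. At a prime whose square does not divide $\nn$, they are both unramified or both unramified twists of the Steinberg representation, so $\chi$ is unramified there. If $\pp^2\|\nn$, then $q$ is even and a ramified quadratic character has conductor exponent $c\ge2$ at $\pp$. Twisting by it would raise the exponent of the conductor of $\Pi$ from $2$ to $2c$.

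So $\chi$ is everywhere unramified and trivial at $\infty$, which forces $\chi=1$ and $\pi'=\pi$. It follows that an automorphism acts on each $\sigma_\pi$ by a scalar. Distinct summands are orthogonal for the cup product, which is thus nondegenerate on each of them. Since automorphisms preserve it, the scalars are $\pm1$. Finally, the action of the automorphism group on $V$ is faithful.
\end{proof}

\section{Hecke correspondences with negative self-intersection}

\begin{prop}\label{criterion}
Suppose that $g\ge2$ and that $Z_x\cdot Z_x<0$ for some prime $x\nmid\dd\nn$. Then every automorphism of $X$ is modular.
\end{prop}
\begin{proof}
Let $u$ be an automorphism, let $v$ be given by Proposition \ref{commute}, and put $Z'=(u\times v)(Z_x)$. The curve $Z'$ has degree $s+1$ over both factors, and it acts on $V$ as $(u^*)^{-1}T_xv^*=T_x$. By the K\"unneth formula, $Z'$ and $Z_x$ have the same cohomology class. Hence $Z'\cdot Z_x<0$. Both curves are irreducible, so $Z'=Z_x$. By symmetry, $v\times u$ also preserves $Z_x$.

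For $k\ge1$ consider the chains $(Q_0,\dots,Q_k)\in X^{k+1}$ with $(Q_i,Q_{i+1})\in Z_x$ and $Q_{i-1}\ne Q_{i+1}$. For $Q_0$ outside a countable set, these are the paths of length $k$ without backtracking in the tree of $Q_0$. The closure of this set of paths is an irreducible curve, whose normalization is $Y_k=X_0^\dd(\nn x^k)/U$. The first projection gives the natural map $Y_k\to X$. The automorphism $u\times v\times u\times\cdots$ of $X^{k+1}$ sends chains to chains. Therefore $u$ lifts to $Y_k$, and then also to the Galois closure $X_k$ of $Y_k\to X$.

We have $X_k=\Gamma_k\backslash\Omega$, where $\Gamma_k$ is the kernel of $\Gamma_U\to\PGL_2(A/x^k)$. These normal subgroups decrease and have trivial intersection. The group $\Gamma_U$ acts properly and cocompactly on the Bruhat--Tits tree of $\PGL_2(F_\infty)$, so it has finitely many conjugacy classes of elements of finite order. Thus $\Gamma_k$ is torsion free for large $k$.

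By Proposition \ref{mumford}, the lift of $u$ to $X_k$ is induced by some $b\in\PGL_2(\mathbb C_\infty)$. For $\gamma\in\Gamma_U$, the transformation $b\gamma b^{-1}$ is an automorphism of $\Omega$ over $X$, so it belongs to $\Gamma_U$. The same holds for $b^{-1}\gamma b$. Hence $b$ normalizes $\Gamma_U$ and $u$ is modular.
\end{proof}

We now compute the self-intersection in two ways. Let $N$ be the number of points over $\F_{s^2}$ of the reduction of $X$ at $x$, and let $\Delta\subset X\times X$ be the diagonal. We have $Z_x\circ Z_x=(s+1)\Delta+Z_{x^2}$, where $Z_{x^2}\neq\Delta$ is the irreducible curve joining the points at distance $2$ in the trees.

\begin{lem}\label{selfint}
We have
$$Z_x\cdot Z_x=2N-4s(g-1)=\Delta\cdot Z_{x^2}-2(s+1)(g-1).$$
In particular $N\ge(s-1)(g-1)$.
\end{lem}
\begin{proof}
Since $Z_x$ is symmetric, $Z_x\cdot Z_x=\Delta\cdot(Z_x\circ Z_x)$. This gives the second expression, because $\Delta\cdot\Delta=2-2g$. By the Lefschetz formula the same number equals $2(s+1)^2-\Tr(T_x^2)$. The operators $\Phi^2$ and $s^2\Phi^{-2}$ both have trace $s^2+1-N$ on $V$. So (\ref{ES}) yields $\Tr(T_x^2)=2(s^2+1-N)+4sg$, which gives the first expression. The last statement follows from $\Delta\cdot Z_{x^2}\ge0$.
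\end{proof}

\begin{cor}\label{large}
If there is a prime $x\nmid\dd\nn$ such that $g>(s+1)(s+2)/2$, then every automorphism of $X$ is modular.
\end{cor}
\begin{proof}
It is enough to show that $N<2s(g-1)$. We suppose the contrary and use the method of \cite{Ihara}. Let $t_1,\dots,t_g$ be the sums of the pairs of complex conjugate Frobenius eigenvalues over $\F_{s^2}$. Then
$$-\sum t_i=N-s^2-1\ge 2sg-(s+1)^2>0.$$
The number of points over $\F_{s^4}$ is $s^4+1+2s^2g-\sum t_i^2$, and it is at least $N$. The Cauchy--Schwarz inequality gives
$$2s(g-1)\le s^4+1+2s^2g-\frac{(2sg-(s+1)^2)^2}{g}.$$
After expanding and dividing by $s+1$, this becomes
$$2sg+\frac{(s+1)^3}{g}\le s^3+3s^2+5s+1.$$
By hypothesis $2sg\ge s^3+3s^2+4s$. Hence $(s+1)^3/g\le s+1$, that is, $g\ge(s+1)^2$. But then $2sg$ alone exceeds the right hand side, since $s\ge2$.
\end{proof}

\section{The curves of small genus}\label{secSmall}

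In this section $X=\XX$ and the pair $(\dd,\nn)$ is elliptic. Its \textit{type} is the list of the degrees of the primes dividing $\dd$, followed by the list of the degrees of the primes dividing $\nn$, with their exponents. For instance, $(1,1\,|\,2^3)$ means that $\dd$ is a product of two linear primes and $\nn$ is the cube of a quadratic prime. We omit the second list when $\nn=1$.

\begin{prop}\label{list}
Suppose $g\ge2$. Then Corollary \ref{large} applies to $X$, except possibly in the following cases.
$$
\begin{array}{c|c|c}
q&\text{type}&g\\\hline
\text{any}&(1,3)&q^2-q\\
\text{any}&(1,1\,|\,2)&q^2-2q\\
\text{any}&(1,1,1,1)&q^2-4q\\
3&(1,1,1,3)&21\\
4&(1,1,1,1\,|\,2)&80
\end{array}
\qquad\quad
\begin{array}{c|c|c}
q&\text{type}&g\\\hline
2&(1,1\,|\,4)&4\\
2&(1,1\,|\,2^2)&5\\
2&(1,1,3,3)&12\\
2&(1,1\,|\,2,4)&24\\
2&(1,1\,|\,2^3)&25\\
2&(1,1,3,3\,|\,2)&72
\end{array}
$$
\end{prop}
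\begin{proof}
Let $d$ be the least degree of a prime not dividing $\dd\nn$, and let $s=q^d$. Call $G$ the right hand side of (\ref{genus}). We want $G\ge B$, where $B=(s+1)(s+2)/2$.

The expression $G$ makes sense for any finite set of powers of distinct primes, each contributing a factor to $P$. Suppose $G>0$. If we adjoin a prime power whose factor is $f\ge2$, or if we multiply one of the factors by $f\geq 1$, then $G$ is multiplied by at least $f$. We use this remark throughout.

\smallskip
\textit{The case $d=1$.} The degree $\delta$ of $\dd\nn$ is even. If $\delta=2$ then $g=0$, and $\delta=4$ gives the first three types. Let $\delta\ge6$. For $q\ge4$, the inequalities $P\ge(q-1)^\delta$ and $\omega\le\delta$ give
$$G\ge\frac{(q-1)^5-32q}{q+1}\ge B.$$
For $q=3$, at most two linear primes divide $\dd$. Then $P\ge242$ and $P\ge25\cdot2^\omega$, so $G\geq 26>B=10$. For $q=2$, at most one linear prime divides $\dd$. Then $P\ge31$ and $P\ge4\cdot2^\omega$, so $G\ge P/4>B=6$.

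\smallskip
\textit{The case $d=2$.} All $q$ linear primes divide $\dd$. For $q\ge7$ they already give
$$G\ge\frac{(q-1)^{q-1}-q\,2^{q-1}}{q+1}\ge B.$$
For $q=3,5$, some prime of odd degree at least $3$ must also divide $\dd$. If $q=5$ we get $G\ge29\cdot124>B=351$. If $q=3$, the type $(1,1,1,3)$ has $G=20$, and all others have $G\ge180>B=55$. If $q=4$, the types $(1,1,1,1)$ and $(1,1,1,1\,|\,2)$ have $G=-1$ and $G=79$, and all others have $G\ge2\cdot79>B=153$.

Let $q=2$, so that $B=15$. If $\dd$ has more than two prime factors, then either the type is $(1,1,3,3)$ and $G=11$, or $G\ge44$. If $\dd=T(T+1)$, then $\nn\ne1$, and either the type is $(1,1\,|\,4)$ and $G=3$, or $G\ge19$.

\smallskip
\textit{The case $d\ge3$, $q\ge3$.} At least four primes of degree at least $d-1$ divide $\dd\nn$. Indeed there are at least four primes of degree $d-1$, unless $q=d=3$. In that case there are three, and $\dd$ has a further prime factor of degree at least $3$. Each of these primes contributes a factor at least $f=q^{d-1}-1\geq q^2-1$. The linear primes together with one of them give
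$$G\ge\frac{2^{q-1}(q^2-2q-1)}{q+1}\ge2.$$
Adjoining the other three, we get $G\ge2f^3\ge(f+1)^3\ge s^2\ge B$.

\smallskip
\textit{The case $d\ge3$, $q=2$.} Here $T(T+1)$ divides $\dd$ and $\pp=T^2+T+1$ divides $\nn$. Let first $d=3$, so that $B=45$. If $\dd\ne T(T+1)$, then $G\ge(5\cdot7\cdot31-32)/3=351$. Let $\dd=T(T+1)$. For $\nn=\pp,\pp^2,\pp^3$ we have $G=-1,4,24$, and for higher powers of $\pp$ we have $G\ge104$. If $\nn$ is not a power of $\pp$, then either the type is $(1,1\,|\,2,4)$ and $G=23$, or $G\ge69$.

If $d=4$, then either the type is $(1,1,3,3\,|\,2)$ and $G=71$, or $G\ge4\cdot71>B=153$. If $d\ge5$, there are at least three primes of degree $d-1$, and $G\ge71(2^{d-1}-1)^3>B$.
\end{proof}

\begin{prop}\label{group}
Suppose $g\ge2$. We have $\Aut(X)=W$ in all the cases of Proposition \ref{list} with $q$ odd. The same holds for $q=2$ and the types $(1,3)$, $(1,1\,|\,4)$, $(1,1\,|\,2^2)$.
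\end{prop}
\begin{proof}
The type $(1,1)$ has genus $0$ for every $q$, and so does $(1,1\,|\,2)$ for $q=2$. Thus $E=\Aut(X)$ is an elementary abelian $2$-group by Proposition \ref{elementary}. We have to show that $\#E\le2^\omega$.

Let $q$ be odd. The stabilizer of a point is cyclic, so it has order at most $2$. By the Riemann--Hurwitz formula, $\#E$ divides $4(g-1)$. For the four types in question, $g-1$ equals
$$q^2-q-1,\qquad(q-1)^2-2,\qquad(q-2)^2-5,\qquad20.$$
The $2$-adic valuations of these numbers are $0,1,2,2$, while $\omega=2,3,4,4$. Hence $E=W$.

Let $q=2$. By Proposition \ref{mumford} the curve $X$ is covered by an ordinary curve, so $X$ and $X/E$ are ordinary. Let $g'$ be the genus of $X/E$, and let $e_1,\dots,e_r$ be the orders of the inertia groups over the branch points. The Deuring--Shafarevich formula (\cite{Crew}) reads
$$\frac{g-1}{\#E}=g'-1+\sum_{i=1}^r\Big(1-\frac1{e_i}\Big).$$
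This number is positive, so it is at least $1/2$ unless $g'=0$ and $r=2$. In that case the two inertia groups generate $E$. Hence $e_1e_2\ge\#E$, and the number is at least $1/2-2/\#E$. In all cases $\#E\le2g+2$. For $g=2,4,5$ this gives $\#E\le4,8,8$, as required.
\end{proof}

In the remaining cases $q$ is even, and we estimate $\Delta\cdot Z_{x^2}$ by counting fixed points. Call $a\in A$ \textit{admissible} if the polynomial $Y^2+aY+x^2$ is irreducible over $F_\infty$. This implies that $a\ne0$ and $\deg a\le\deg x$. Let $\vartheta_a$ be a root. The field $L_a=F(\vartheta_a)$ is the Artin--Schreier extension $y^2+y=x/a$. We define
\begin{equation}\label{M}
M=\sum_{a\text{ admissible}}\ \sum_R\frac{h(R)}{[R^\times:\F_q^\times]}\prod_{\pp\mid\dd\nn}m_\pp(R),
\end{equation}
where $R$ runs over the $A$-orders of $L_a$ such that $\vartheta_a\in R\setminus xR$.

\begin{lem}\label{trace}
Let $q$ be even.
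\begin{enumerate}
\item We have $Z_x\cdot Z_x=2M-2(s+1)(g-1)$.
\item If $g=0$, then $M=s^2+s$.
\item If $\pp\ne x$ and $\pp^2\nmid a$, then $A[\vartheta_a]$ is maximal at $\pp$.
\end{enumerate}
\end{lem}
\begin{proof}
Every element of $\F_q^\times$ has a unique square root, so we can identify $\Gamma$ with the group of units of norm one. Let $\Sigma$ be the set of elements of $\OO\setminus x\OO$ of reduced norm $x^2$. Then $Z_{x^2}$ sends the point $\Gamma z$ to $\sum_{\gamma\in\Gamma\backslash\Sigma}\Gamma\gamma z$. An element $\gamma\in\Sigma$ has nonzero trace, since otherwise $(\gamma+x)^2=0$ and $\gamma=x$. So it has two simple fixed points on $\mathbb P^1(\mathbb C_\infty)$. They lie in $\Omega$ if its trace is admissible, and in $\mathbb P^1(F_\infty)$ otherwise.

Let $z\in\Omega$, and let $\Gamma_z$ and $\Sigma_z$ consist of the elements fixing $z$. The group $\Gamma_z$ is cyclic of odd order $m$, and it commutes with $\Sigma_z$. Choose a coordinate $\zeta$ at $z$ on which $\Gamma_z$ acts linearly, so that $\zeta^m$ is a coordinate on $X$. The local equation of $Z_{x^2}$, restricted to $\Delta$, is
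$$\prod_{\gamma\in\Gamma_z\backslash\Sigma_z}\big(\zeta^m-(\zeta\circ\gamma)^m\big)=\prod_{\gamma\in\Sigma_z}(\zeta-\zeta\circ\gamma).$$
Hence the local intersection number is $\#\Sigma_z/m$.

So $\Delta\cdot Z_{x^2}$ counts the $\Gamma$-orbits of pairs $(z,\gamma)$ with $\gamma\in\Sigma_z$, each with weight $1/\#\Gamma_z$. A conjugacy class of elements of $\Sigma$ with admissible trace $a$ gives two such orbits. It corresponds to a class of optimal embeddings of a unique order $R$ as in (\ref{M}), and $\Gamma_z\cong R^\times/\F_q^\times$. By (\ref{eichler}) we get $\Delta\cdot Z_{x^2}=2M$, and (1) follows from Lemma \ref{selfint}.

If $g=0$, then $Z_x\cdot Z_x=2(s+1)^2$, which gives (2). For (3), note that the discriminant of $A[\vartheta_a]$ is $a^2$. If $\pp$ divides $a$ exactly once, then $\vartheta_a+x$ is a root of $Y^2+aY+ax$, which is an Eisenstein polynomial at $\pp$.
\end{proof}

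\begin{prop}\label{families}
Let $q\ge4$ be even, and let $X$ be of type $(1,3)$, $(1,1\,|\,2)$ or $(1,1,1,1)$, with $g\ge2$. Then $Z_x\cdot Z_x<0$ for a linear prime $x\nmid\dd\nn$.
\end{prop}
\begin{proof}
For the last type we have $q\ge8$. So in all cases such a prime $x$ exists, and $g-1\ge q+2$. By Lemma \ref{trace} it is enough to prove that $M\le q^2+3q$.

There are $q/2$ admissible multiples of $x$. For each of them $L_a=\F_{q^2}(T)$, and $R$ is the order of conductor $x$, which has class number $1$ and unit group $\F_q^\times$. Together they contribute $2^{\omega-1}q$ to $M$.

Put $t=1/x$. The polynomials $a$ of degree at most $1$ which are prime to $x$ correspond to the pairs $(b,c)\in\F_q\times\F_q^\times$, through the equation $x/a=c/(t+b)$. The extension $y^2+y=c/(t+b)$ is the rational function field $\F_q(y)$; write $\chi$ for its splitting symbol. If $a$ is admissible, then $A[\vartheta_a]$ is maximal, its unit group is $\F_q^\times$, and its class number is the degree $1-\chi(\infty)$ of the place above $\infty$. If $a$ is not admissible, then $1-\chi(\infty)=0$. Since $(\dd,\nn)$ is elliptic, the contribution of $a$ is in both cases
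$$\prod_{v}\big(1+(-1)^{\deg v}\chi(v)\big),$$
where $v$ runs over $\infty$ and the primes dividing $\dd\nn$.

We regard these places as monic irreducible polynomials in $t$. Their product $S$ is squarefree of degree $5$. Extend $\chi$ multiplicatively to the monic divisors $m$ of $S$. Then $\chi(m)=0$ if $m(b)=0$, and otherwise
$$\chi(m)=(-1)^{\Tr_{\F_q/\F_2}(c\,m'(b)/m(b))}.$$
Let $k(m)$ and $\rho(m)$ be the numbers of zeros in $\F_q$ of $m$ and of $m'$. Summing first over $c$, we find
$$\sum_{b,c}\chi(m)=q\rho(m)-q+k(m).$$
The function $k$ is additive and $S$ has at least two factors of odd degree. Hence $\sum_{m\mid S}(-1)^{\deg m}(k(m)-q)=0$, and
$$M=2^{\omega-1}q+q\sum_{m\mid S}(-1)^{\deg m}\rho(m).$$

We have $\rho(1)=q$. In characteristic $2$, the derivative of a nonconstant squarefree polynomial is a nonzero square. So $\rho(m)=0$ if $m$ has degree $1$ or $2$, $\rho(m)=1$ if it has degree $3$, and $\rho(m)\le1$ if it has degree $4$. If $r_j$ is the number of monic divisors of $S$ of degree $j$, we obtain
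$$M\le q^2+q\,(2^{\omega-1}-r_3+r_4).$$
For the three types, $(2^{\omega-1},r_3,r_4)$ equals $(2,1,2)$, $(4,4,3)$ and $(8,10,5)$. In each case $M\le q^2+3q$.
\end{proof}

\begin{prop}\label{sporadic}
Let $q=4$ and let $X$ be of type $(1,1,1,1\,|\,2)$, or let $q=2$ and let $X$ be of type $(1,1\,|\,2,4)$, $(1,1\,|\,2^3)$, $(1,1,3,3\,|\,2)$ or $(1,1,3,3)$. Then $Z_x\cdot Z_x<0$ for some prime $x\nmid\dd\nn$.
\end{prop}
\begin{proof}
We take $x$ of least possible degree. For the first four types we compare (\ref{M}), term by term, with the same sum for a curve of genus $0$. This curve has type $(1,1,1,1)$ if $q=4$ and type $(1,1\,|\,2)$ if $q=2$, and its sum is $s^2+s$.

A new prime in $\dd$ multiplies each term by at most $2$. Whenever we change the exponent of a prime $\pp$ in $\nn$, we have $\deg\pp^2>\deg x$. So all the orders $R$ are maximal at $\pp$, by Lemma \ref{trace}. Therefore a new prime in $\nn$ multiplies each term by at most $2$, and raising the exponent from $1$ to $3$ does not increase any term. This gives the following bounds.
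$$
\begin{array}{c|c|c|c|c}
q&\text{type}&s&\text{bound for }M&(s+1)(g-1)\\\hline
4&(1,1,1,1\,|\,2)&16&2\cdot272=544&1343\\
2&(1,1\,|\,2,4)&8&2\cdot72=144&207\\
2&(1,1\,|\,2^3)&8&72&216\\
2&(1,1,3,3\,|\,2)&16&4\cdot272=1088&1207
\end{array}
$$

For the type $(1,1,3,3)$ we have $x=T^2+T+1$ and $(s+1)(g-1)=55$. Both cubic primes divide $\dd$, and there are seven values of $a$ to consider.

Let $\theta\in\F_8$ be a root of $T^3+T+1$. The traces of $1$, $\theta$, $1/\theta$ and $1/(\theta+1)$ to $\F_2$ are $1,0,1,0$. For $a=T$ and $a=T^2+T$, the function $x/a$ equals $T+1+1/T$ and $1+1/T+1/(T+1)$. Its value at $\theta$ has trace $0$, so $T^3+T+1$ splits in the extension $y^2+y=x/a$. Replacing $T$ by $T+1$, we see that the other cubic prime splits for $a=T+1$. These three values of $a$ contribute nothing.

For $a=1$, $T^2$, $(T+1)^2$ and $x$, we have $L_a=\F_4(T)$, and $A[\vartheta_a]$ has conductor $a$. In the first three cases only the maximal order contributes, and it gives $16/3$ each time. For $a=x$, the order $R$ has conductor $x$, class number $1$ and trivial unit group, and it gives $16$. Hence $M=32<55$.
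\end{proof}

\section{Proof of main results}

\begin{thm}\label{main}
If $\XX$ has genus at least $2$, then all its automorphisms are modular. If moreover $q\ne2$, or $\nn$ is not divisible by the square of a linear polynomial, then $\Aut(\XX)=W$.
\end{thm}
\begin{proof}
If the pair $(\dd,\nn)$ is not elliptic, then $\Gamma$ is torsion free and we apply Proposition \ref{mumford}. If it is elliptic, Corollary \ref{large} leaves only the cases of Proposition \ref{list}. Those with $q$ odd, and three of the types with $q=2$, are settled by Proposition \ref{group}. For $q=2$, the type $(1,1\,|\,2)$ has genus $0$ and the type $(1,1,1,1)$ does not occur. In all the other cases, Propositions \ref{families} and \ref{sporadic} provide a Hecke correspondence with negative self-intersection, and we apply Proposition \ref{criterion}. The second statement now follows from Proposition \ref{normalizer}.
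\end{proof}

\begin{thm}\label{quot}
If $\deg(\dd\nn)\ge44$, then for every subgroup $U\subset W$ all automorphisms of $\XX/U$ are modular.
\end{thm}
\begin{proof}
Let $\delta=\deg(\dd\nn)$, and let $x$ be a prime of least degree $d$ not dividing $\dd\nn$. If $d\ge2$, then $T^{q^{d-1}}-T$ divides $\dd\nn$. So in all cases $s=q^d\le q\delta$.

The ratio $(|\pp|-1)/(2|\pp|^{1/2})$ exceeds $1$ when $|\pp|\ge7$. Its product over the primes with $|\pp|\le5$ is at least $3/32$, the worst case being $q=2$. Hence $P/2^\omega\ge q^{\delta/2}/11$. Since $q^{\delta/2-4}>88\delta^2+2$ for $\delta\ge44$, the genus $g$ of $\XX$ satisfies
$$\frac{g-1}{2^\omega}\ge\frac{q^{\delta/2-2}}{11}-\frac12>8q^2\delta^2\ge8s^2.$$

By Lemma \ref{selfint}, the reduction of $\XX$ at $x$ has at least $(s-1)(g-1)$ points over $\F_{s^2}$. The quotient map has degree at most $2^\omega$. So the number of points of the reduction of $\XX/U$ over $\F_{s^2}$ is greater than
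$$8s^2(s-1)\ge s^2+1+s(s+1)(s+2).$$
By the Weil bound, the genus of $\XX/U$ exceeds $(s+1)(s+2)/2$. We conclude by Corollary \ref{large}.
\end{proof}

\end{document}
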